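\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Tors}{Tors}

\title[Colored Alexander modules]{Colored Alexander invariants as orders of modules}
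\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16, Secondary 57K14, 57K31}
\keywords{Colored Alexander invariant, Kashaev's invariant, Kauffman bracket skein module}

\begin{document}

\begin{abstract}
For every $N\geq 2$ we attach to a knot exterior a module defined by skein relations, and prove that its order is the $N$-th colored Alexander invariant. This is a counterpart of the description of the Alexander polynomial by the Alexander module. A specialization gives a module whose order is Kashaev's invariant.
\end{abstract}
\maketitle

\section{Introduction}

The Alexander polynomial can be computed from a braid, as a determinant in the Burau representation. It can also be defined without choosing any diagram, as the order of a module attached to the knot exterior. The second description tells us what the first one measures.

The \emph{colored Alexander invariants} $\Phi^{N}_{K}(\lambda)$, $N=2,3,\ldots$, of Akutsu, Deguchi and Ohtsuki \cite{ado,mu} extend the Alexander polynomial, which is the case $N=2$. Ito \cite{ito} found the analogue of the first description, a sum of traces of truncated Lawrence representations. He observed that it is tied to a closed braid presentation, and asked for its meaning in the knot complement.

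Here we give an analogue of the second description. We take the Kauffman bracket skein module of the exterior at a $4N$-th root of unity. Knots threaded by the $N$-th Chebyshev polynomial behave in it like trace functions on $\mathrm{SL}_2$ representations \cite{bw}, and we set them equal to their values at the abelian representation. In Theorem \ref{theorem:main} we prove that, modulo torsion, the result is free of rank one. An explicit generator comes from any set of unknotting circles, and the empty link is $\Phi^{N}_{K}$ times this generator. Dividing by the empty link therefore gives a module of order $\Phi^{N}_{K}$, which we call the \emph{colored Alexander module}. After a localization the same holds for all links.

The main step is Theorem \ref{theorem:key}, a uniqueness statement: every linear invariant of links in the exterior that obeys our relations is a multiple of the colored Alexander evaluation.

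The closest earlier work concerns skein modules of closed manifolds. Detcherry \cite{det} used non-semisimple invariants to construct functionals lying over abelian characters, at roots of unity of order twice an odd number. Complex fibers of skein modules are known to be one-dimensional under restrictions on the root or on the character \cite{ffk,dks,kin,kor,wang}. For odd $N$, the complex specializations of Theorem \ref{theorem:key} are close to these results. Our theorem holds for both parities of $N$ and over $\Z[e^{\pi\sqrt{-1}/2N},1/N]$. It needs no hypothesis on the Alexander polynomial, which may even vanish. The use of matrix algebras at each level of a tangle goes back to Kashaev and Reshetikhin \cite{kr,bgpr}, and our generator is a truncation of Habiro's twist element \cite{hab}. Garoufalidis and Wheeler \cite{gw} study a related evaluation map on the skein module of a knot exterior.

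At $\lambda=N-1$ the colored Alexander invariant is Kashaev's invariant \cite{mumu}, so the latter also becomes an order (Corollary \ref{cor:kashaev}). We obtain no asymptotic information from this, and we do not prove any case of the volume conjecture. Also, although the module is defined without $R$-matrices, we use them to compute it. Thus we give a meaning to Ito's sum in the knot exterior, but not a new proof of its invariance under Markov moves.

\section{Quantum $\sltwo$ representation and links in the exterior}
\label{sec:q}

\subsection{Colored Alexander evaluation}

Fix $N\geq 2$. We write $\zeta^{a}=\exp(\pi\sqrt{-1}a/N)$, $A=\zeta^{1/2}$, $\{a\}=\zeta^{a}-\zeta^{-a}$ and $[a]=\{a\}/\{1\}$. We use finite dimensional modules with operators $E,F$ and a diagonalizable $H$ such that
\[ [H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=[H],\quad E^{N}=F^{N}=0. \]
They form a ribbon category \cite{mu,cgp}, with pivotal element $h=\zeta^{(1-N)H}$ and $R$-matrix
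\begin{equation}
\label{eqn:R}
\mathcal{R}=\zeta^{H\otimes H/2}\sum_{n=0}^{N-1}\zeta^{n(n-1)/2}\frac{\{1\}^{n}}{[n]!}E^{n}\otimes F^{n}.
\end{equation}
The module $U(\lambda)$ has a basis $v_0,\ldots,v_{N-1}$ with
\begin{equation}
\label{eqn:U}
Hv_a=(\lambda-2a)v_a,\qquad Ev_a=[\lambda+1-a]v_{a-1},\qquad Fv_a=[a+1]v_{a+1},
\end{equation}
where $v_{-1}=v_N=0$. Let $V$ be the simple module with weights $\pm1$. Since $h=-\zeta^{H}$ on $V$, strands colored by $V$ need no orientation and satisfy the Kauffman bracket relations with variable $A$. A circle colored by $V$ acts on the strands that it encloses by $-C$, where
\[ C=\{1\}^{2}FE+\zeta^{H+1}+\zeta^{-H-1}. \]

Let $K=K_1\cup\cdots\cup K_r$ be an oriented link in $S^{3}$ with zero framing. Color $K_i$ by $U_i=U(\lambda_i)$, regard $y_i=\zeta^{\lambda_i+1}$ as independent variables, and put
\[ \Lambda=\Z[A,1/N][y_1^{\pm1},\ldots,y_r^{\pm1}],\qquad \delta=\prod_{i}(y_i^{2N}-1),\qquad \tL=\Lambda[\delta^{-1},A^{1/2},y_1^{1/2},\ldots,y_r^{1/2}]. \]
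The ring $\tL$ is free over $\Lambda[\delta^{-1}]$. For $0<a<N$, the element $\{a\}$ is a unit of $\Lambda$, and $[\lambda_i+1-a]$ is a unit of $\Lambda[\delta^{-1}]$. As in \cite{ito}, we drop the scalar $\zeta^{\pm\lambda_i\lambda_j/2}$ at each crossing of $K_i$ and $K_j$. All tangle operators are then defined over $\tL$.

Open $K_1$ to obtain a $(1,1)$-tangle in a cylinder $D\times[-1,1]$. Its exterior is the exterior $M$ of $K$. For a framed link $L\subset M$, colored by $V$, the operator of the whole tangle is a scalar on $U_1$. We denote this scalar by $\Phi_K(L)$. It lies in $\Lambda$, because $K$ and $L$ cross an even number of times. The value
\[ \Phi^{N}_{K}=\Phi_K(\emptyset) \]
is the colored Alexander invariant, with $K_1$ open. For knots this is the normalization of \cite{ito}, whose variable $x$ is $\zeta^{2}y^{-2}$. If $\mu_i$ is a small meridian of $K_i$, then
\begin{equation}
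\label{eqn:mer}
\Phi_K(\mu_i\cup L)=-(y_i+y_i^{-1})\Phi_K(L).
\end{equation}

\subsection{Threading and twisting}

For a framed knot $\gamma$ and a polynomial $p$, let $p(\gamma)$ be the corresponding linear combination of parallels of $\gamma$. Let $T_N$ be defined by $T_N(z+z^{-1})=z^{N}+z^{-N}$. For disjoint $\gamma,L\subset M$ put
\[ t(\gamma,L)=(-1)^{N-1+\lk(\gamma,L)}\bigl((-1)^{N-1}A^{N^{2}}\bigr)^{\fr(\gamma)}(Y_\gamma+Y_\gamma^{-1}),\qquad Y_\gamma=\prod_i(-y_i^{N})^{\lk(\gamma,K_i)}. \]
Here $\fr(\gamma)$ is the framing number. This element of $\Lambda$ does not depend on orientations of $\gamma$ and $L$.

\begin{lemma}
\label{lemma:thread}
$\Phi_K(T_N(\gamma)\cup L)=t(\gamma,L)\Phi_K(L)$.
\end{lemma}
\begin{proof}
A closed component contributes a trace, so the operator depends only on the class of its color in the Grothendieck ring. Let $\sigma^{\pm1}$ be the one-dimensional module of weight $\pm N$. Comparison of characters gives $T_N(V)=\sigma+\sigma^{-1}$ in that ring. Both $\sigma^{\pm1}$ have quantum dimension $(-1)^{N-1}$ and twist $(-1)^{N-1}A^{N^{2}}$. By (\ref{eqn:R}), the double braiding of $\sigma^{\pm1}$ with a vector of weight $w$ is $\zeta^{\pm Nw}$. This is $-1$ on $V$ and $(-y_i^{N})^{\pm1}$ on $U_i$.
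\end{proof}

Next we produce skeins on which $\Phi_K$ takes the value $1$. Put
\[ \Omega^{\pm}(z)=\sum_{k=0}^{N-1}\frac{(\mp1)^{k}\zeta^{\pm k(k+3)/2}}{\{1\}\cdots\{k\}}\prod_{j=0}^{k-1}(z+\zeta^{2j+1}+\zeta^{-2j-1})\ \in\Z[A,1/N][z]. \]
Suppose that $K$ is a knot. Choose disjoint discs, each meeting $K$ in two oppositely oriented strands, such that full twists of signs $\epsilon_1,\ldots,\epsilon_u$ at these discs unknot $K$. If $\gamma_1,\ldots,\gamma_u$ are their zero-framed boundaries, we define
\[ \Omega_K=\Omega^{\epsilon_1}(\gamma_1)\cup\cdots\cup\Omega^{\epsilon_u}(\gamma_u). \]

\begin{lemma}
\label{lemma:onto}
{$ $}
\begin{enumerate}
\item[(i)] If $K$ is a knot, then $\Phi_K(\Omega_K)=1$.
\item[(ii)] For every link $K$, some $\Lambda[\delta^{-1}]$-linear combination of links in $M$ has value $1$ under $\Phi_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replace $\zeta$ by a generic $q$ for a moment. By Habiro's formula for the twist element \cite{hab}, encircling by $\Omega^{\pm}$ acts as the $(\pm1)$-st power of the ribbon twist on the simple modules of highest weights $0,2,\ldots,2N-2$. Indeed, his terms with $k\geq N$ vanish on these modules. Hence the same identity holds on the tensor square of the $N$-dimensional simple module. No denominator vanishes at $q=\zeta$, so it holds on $U(N-1)\otimes U(N-1)^{*}$.

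For $\lambda\notin\Z$ the module $U(\lambda)\otimes U(\lambda)^{*}$ is isomorphic to this one, because both are projective and they have the same character \cite{cgp}. Thus $\Omega_K$ performs the chosen twists. They keep the framing zero since $\lk(\gamma_j,K)=0$, and the unknot has value $1$.

(ii) Work over $\Lambda[\delta^{-1}]$. On the weight space of $U_i\otimes U_j$ with basis $v_a\otimes v_{N-1-a}$, the operator $C$ is tridiagonal, with units next to the diagonal. So $v=v_0\otimes v_{N-1}$ is a cyclic vector for $C$ on this space. The vector $v$ also generates the module $U_i\otimes U_j$, as one sees by applying first $E$ and then $F$. Hence every endomorphism of this module is a polynomial in $C$.

In particular, any crossing change can be performed by a polynomial in a circle. By crossing changes we turn $K$ into an unknot $K_1$ with $r-1$ meridians. Each meridian contributes a monomial times $\sum_{a=0}^{N-1}y_1^{2a}$, and the framings contribute monomials. The resulting value is a unit.
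\end{proof}

\section{Skein modules}
\label{sec:skein}

\subsection{Colored Alexander module}

Let $\Sk(M)$ be the Kauffman bracket skein module of $M$ over $\Lambda$. It is spanned by framed links, including $\emptyset$. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial circle equals $-A^{2}-A^{-2}$.

\begin{definition}
The \emph{abelian skein module} $\cA_N(K)$ is the quotient of $\Sk(M)$ by all relations
\begin{equation}
\label{eqn:rel}
\mu_i\cup L=-(y_i+y_i^{-1})L,\qquad T_N(\gamma)\cup L=t(\gamma,L)L.
\end{equation}
Let $\Tors$ be its $\Lambda$-torsion submodule. The \emph{colored Alexander module} is
\[ \cM_N(K)=\cA_N(K)/(\Tors+\Lambda\,\emptyset). \]
\end{definition}

The definition uses only the exterior, its meridians and linking numbers. By (\ref{eqn:mer}) and Lemma \ref{lemma:thread} we have a linear map $\Phi_K\colon\cA_N(K)\rightarrow\Lambda$.

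\subsection{Stated skein modules}

To cut $M$ into pieces we use the stated skein modules of \cite{le,bl}. Until Section \ref{sec:formula} all coefficients are in $\tL$.

Let $X$ be an oriented $3$-manifold with a marked oriented arc $e\subset\partial X$. The module $\cS(X)$ is spanned by framed tangles with ends on $e$, each end carrying a state $\pm$. Besides the Kauffman relations there are two boundary relations. A strand near $e$ may be cut into two consecutive ends with states $k,l$, summed with coefficients $\Gamma_{kl}$. A trivial arc equals the corresponding entry of $\Gamma^{-1}$. Here $\Gamma$ is the matrix of the cap $V\otimes V\to\C$ in a suitable weight basis. It is antidiagonal, and its two entries are signed powers of $A^{1/2}$ with ratio $-A^{2}$. Thus the states of $k$ ends form a covector on $V^{\otimes k}$ \cite{cl}. The module is graded by the sum of the states, which we call the \emph{weight}.

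Let $D_m$ be the disc with $m$ punctures, and let $\cS_m=\cS(D_m\times I)$, with $e$ a vertical segment over $\partial D$. Stacking makes $\cS_m$ an algebra. It is a free module over any ground ring \cite{le}, so identities in it can be checked over $\C$.

For a framed arc $\gamma$, let $\gamma_{kl}$ have state $k$ at its upper end and $l$ at its lower end, and put $G(\gamma)=(\gamma_{kl})\Gamma$. Let $\gamma\gamma'$ be obtained by stacking $\gamma$ over $\gamma'$ and joining the two middle ends. Let $\overline{\gamma}$ be the knot obtained by joining the two ends of $\gamma$. The cutting relation says that
\begin{equation}
\label{eqn:G}
G(\gamma\gamma')=G(\gamma)G(\gamma'),\qquad \overline{\gamma}=\trace\bigl(G(\gamma)\Gamma^{-1}\Gamma^{T}\bigr),
\end{equation}
and $\Gamma^{-1}\Gamma^{T}$ is diagonal with entries $-A^{\pm2}$.

\begin{theorem}[Bloomquist--L\^e \cite{bl}]
\label{theorem:bl}
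There is an algebra homomorphism $\Fr$ to $\cS_m$ from the stated skein algebra with $A^{1/2}$ replaced by $A^{N^{2}/2}$. It sends a stated arc to $N$ framed parallel copies, and a knot $\gamma$ to $T_N(\gamma)$. It commutes with the splitting homomorphisms. Passing a strand through a threaded component multiplies a skein by $A^{2N}=-1$.
\end{theorem}

Let $\hG(\gamma)$ be the image under $\Fr$ of the matrix $G(\gamma)$ of the source algebra. Since $A^{2N^{2}}=(-1)^{N}$, equation (\ref{eqn:G}) gives
\begin{equation}
\label{eqn:hG}
\hG(\gamma\gamma')=\hG(\gamma)\hG(\gamma'),\qquad T_N(\overline{\gamma})=(-1)^{N-1}\trace\hG(\gamma).
\end{equation}
The diagonal entries of $\hG(\gamma)$ have weight $0$. The entries $\hG_{+-}$ and $\hG_{-+}$ have weights $2N$ and $-2N$.

\begin{lemma}
\label{lemma:central}
The entries of $\hG(\gamma)$ are central in $\cS_m$.
\end{lemma}
\begin{proof}
Let $z$ be an entry and $s$ a stated diagram, drawn so that their ends are not interleaved. To pass from $zs$ to $sz$, we switch the crossings between $\gamma$ and $s$ and then exchange the heights of the two groups of ends. The number of crossings is even, since the diagram lies in a disc. So the first step changes nothing.

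The second step applies the $R$-matrix to the states \cite{cl}. As $\Fr$ commutes with splitting, the coaction of quantum $\mathrm{SL}_2$ on $z$ has its coefficients in the subalgebra generated by the $N$-th powers of the standard generators. Since $[N]=0$, both $E$ and $F$ vanish on this subalgebra, and so they annihilate $z$. Only the Cartan part $A^{\pm ww'}$ of (\ref{eqn:R}) remains, where $w,w'$ are the weights of $z,s$. It equals $1$, because $2N$ divides $w$ and $w'$ is even.
\end{proof}

Let $g_1,\ldots,g_m$ be the standard simple arcs around the punctures, and let $\nu_i$ be the small loop around the $i$-th puncture. The $\nu_i$ are central. Write
\[ b_i=G(g_i)_{+-},\quad c_i=G(g_i)_{-+},\quad B_i=\hG(g_i)_{+-},\quad C_i=\hG(g_i)_{-+}. \]

\begin{lemma}
\label{lemma:span}
There is a diagonal entry $d_i$ of $G(g_i)$, with corresponding entry $\widehat d_i$ of $\hG(g_i)$, for which the following hold. The elements $b_i^{N},c_i^{N},d_i^{N}$ are unit multiples of $B_i,C_i,\widehat d_i$. The algebra $\cS_m$ is spanned by products $x_1\cdots x_m$, where each $x_i$ has the form $\nu_i^{l}d_i^{p}b_i^{k}$ or $\nu_i^{l}d_i^{p}c_i^{k}$.
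\end{lemma}
\begin{proof}
The algebra $\cS_m$ is the braided tensor product of the algebras of the $m$ annuli around the $g_i$ \cite{cl}. So we may assume $m=1$. A crossingless diagram without trivial components then consists of loops and nested parallel arcs.

By \cite[Lemma 2.4]{le}, there is a sign $s$ such that exchanging the heights of two ends with states $(s,s)$, $(s,-s)$ or $(-s,-s)$, read along the boundary, only multiplies a diagram by a unit. By the cutting relation, modulo diagrams with fewer ends, we can sort the states into the order $s,\ldots,s,-s,\ldots,-s$. For such a diagram all height orders agree up to units.

Let $d_1$ be the entry with states $(s,-s)$. Stacking the arcs one over another gives the spanning set. Arranging the heights of $N$ equally stated arcs as framed parallels gives the assertion on $N$-th powers.
\end{proof}

\section{Skein modules and quantum representation}
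\label{sec:key}

Put the $(1,1)$-tangle of $K$ in bridge position, with $n-1$ minima below a middle slab $D_m\times I$ and $n-1$ maxima above it. Here $m=2n-1$. The exterior $M$ is obtained from the slab by attaching $2$-handles on both sides, so every link in $M$ can be moved into the slab. Let $M_{-}$ and $M_{+}$ be the unions of the slab with the lower and the upper part, and put
\[ J_{\pm}=\Ker\bigl(\cS_m\rightarrow\cS(M_{\pm})\bigr). \]
These are a graded left ideal $J_-$ and a graded right ideal $J_+$.

Let $W$ be the tensor product of the modules $U_i$ or $U_i^{*}$ at the $m$ punctures. The lower and upper tangles give maps $\iota\colon U_1\to W$ and $\pi\colon W\to U_1$. Cups and caps have unit coefficients, so $\iota$ is split injective and $\pi$ is split surjective. Coloring a stated tangle by $V$ and pairing its ends with its states gives an algebra homomorphism $\rho\colon\cS_m\to\End(W)$. An element of weight $w$ shifts the eigenvalues of $H$ by $\pm w$. For a link $L$ in the slab,
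\begin{equation}
\label{eqn:pi}
\pi\rho(L)\iota=\Phi_K(L)\,\mathrm{id}.
\end{equation}

\begin{lemma}
\label{lemma:matrix}
{$ $}
\begin{enumerate}
\item[(i)] The map $\rho$ is surjective. Hence a central element $z$ acts by a scalar $\varepsilon(z)$.
\item[(ii)] The ideal $\Ker\rho$ is generated by the elements $\nu_i-\varepsilon(\nu_i)$, $\widehat d_i-\varepsilon(\widehat d_i)$, $B_i$ and $C_i$.
\item[(iii)] The map $s\mapsto\pi\rho(s)\iota$ induces an isomorphism $\cS_m/(\Ker\rho+J_{+}+J_{-})\cong\End(U_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (\ref{eqn:R}), the double braiding of $V$ with one factor of $W$ is a product of a lower and an upper triangular $2\times2$ matrix. One of its corners is $\zeta^{\pm H}$. Its off-diagonal entries are $E$ and $F$, up to units and powers of $\zeta^{H}$. The differences of the eigenvalues of $\zeta^{H}$ are units, and so are the coefficients of $E$ and $F$ between adjacent basis vectors in (\ref{eqn:U}). Therefore these entries generate the full matrix algebra of that factor.

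Up to constant invertible matrices, $\rho(G(g_i))$ is this double braiding for the $i$-th factor, conjugated by a matrix whose entries act on the first $i-1$ factors. Surjectivity follows by induction on $i$.

(ii) A central element of non-zero weight has $\varepsilon=0$, so the listed elements lie in $\Ker\rho$. By Lemma \ref{lemma:span}, the quotient by them is spanned by $N^{2m}$ elements. It maps onto the free module $\End(W)$ of rank $N^{2m}$, so this map is an isomorphism.

(iii) We claim that $\rho(J_{-})=\{a\mid a\iota=0\}$. A braid changes $\rho$ by a conjugation. We may thus assume that the lower tangle is a vertical first strand, together with cups joining the punctures $2j$ and $2j+1$.

The $j$-th $2$-handle cancels the $1$-handle of the puncture $2j+1$. Hence $\cS(M_{-})$ is spanned by the products in Lemma \ref{lemma:span} that involve only the $n$ indices $1,2,4,\ldots,2n-2$. So $\End(W)/\rho(J_{-})$ is spanned by $N^{2n}$ elements. By $a\mapsto a\iota$ it maps onto $\Hom(U_1,W)$, which is free of rank $N^{2n}$. This proves the claim.

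In the same way $\rho(J_{+})=\{a\mid\pi a=0\}$. Since $\iota$ and $\pi$ split, the sum of these two modules is the kernel of the surjection $a\mapsto\pi a\iota$.
\end{proof}

To apply this to links we must extend invariants of links to stated tangles. At a root of unity one cannot do so by projecting to the invariant part. We close the ends around the meridian instead. The bijectivity used below is a case of a result of Morin-Duchesne and Saint-Aubin \cite{ms}, for which we include a short proof.

Tilt $e$ so that it lies on an essential simple closed curve in the side of the cylinder. This curve is a meridian of $K_1$. Pushing it into a collar of the side sweeps out an annulus $P$.

\begin{lemma}
\label{lemma:extend}
Let $f$ be a $\tL$-linear map from $\cA_N(K)\otimes\tL$ to any module, and let $\tau$ be $-y_1$ or $-y_1^{-1}$. There is a linear map $\widetilde f$ on $\cS(M)$ with the following properties.
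\begin{enumerate}
\item[(i)] It agrees with $f$ on links and vanishes in non-zero weights.
\item[(ii)] Its value on a stated tangle $T$ is the value of $f$ on a linear combination of closures of $T$ in $P$. The combination depends only on the states.
\item[(iii)] For a simple arc $g_\infty$ parallel to $\partial D$, and all $s\in\cS_m$,
\[ \widetilde f\bigl(\hG(g_\infty)s\bigr)=\begin{pmatrix}\kappa_{+}&0\\0&\kappa_{-}\end{pmatrix}\widetilde f(s). \]
Here $\kappa_{\pm}=u_{\pm}\tau^{\pm N}$, with roots of unity $u_{\pm}$ independent of $f$, $s$ and $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a radial cut of $P$ that misses $e$. A diagram $X$ in $P$ with $k$ inner and $k'$ outer ends defines a weight-preserving map $F_\tau(X)\colon V^{\otimes k}\to V^{\otimes k'}$ as follows. Cups, caps and crossings have their usual values. A strand passing the cut cyclically permutes the tensor factors and contributes $\tau^{\pm1}$, according to its state and direction. The two ends of a cup or cap have opposite states, so $F_\tau$ is invariant under isotopy. An essential loop has value $\tau+\tau^{-1}$, in agreement with (\ref{eqn:rel}).

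For even $k$, let $\mathcal{P}_k$ be the free module on crossingless diagrams with $k$ inner ends, no outer ends and no loops. Then $F_\tau$ gives a map
\[ \Xi\colon\mathcal{P}_k\rightarrow\bigl((V^{\otimes k})_{0}\bigr)^{*} \]
to the dual of the weight zero space. Both modules are free of rank $\binom{k}{k/2}$. We show that $\Xi$ is bijective. It is enough to prove, over each residue field of $\tL$, that a weight zero vector $w$ killed by all the diagrams is zero.

This is clear for $k=0$. For $k>0$, induction shows that $w$ is killed by each of the $k$ caps joining cyclically adjacent ends. So moving a state $+$ one step to the right past a state $-$ multiplies the coordinate of $w$ by a fixed factor $\zeta^{\pm1}$. There is an extra factor $\tau^{\pm2}$ for a step across the cut.

Start from the sequence $+-\cdots+-$, move every $+$ one step, and do this again. We return to the same sequence after $k$ steps, exactly one of which crosses the cut. The total factor $\zeta^{\pm k}\tau^{\pm2}$ is not $1$, since $k$ is even and $\tau^{2N}\neq1$. Hence this coordinate vanishes. All sequences of weight zero are connected by such steps, so $w=0$.

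For a tangle $T$ with state covector $\varphi$ of weight zero, define
\[ \widetilde f(T,\varphi)=f(T\cup\Xi^{-1}\varphi), \]
and let $\widetilde f$ be zero in other weights. Loops in $P$ have the same values under $f$ and $F_\tau$. Therefore
\begin{equation}
\label{eqn:slide}
\widetilde f(T\cup X,\varphi)=\widetilde f(T,\varphi\circ F_\tau(X))
\end{equation}
for every diagram $X$ in $P$. For cups and caps away from the cut, these are the boundary relations. So $\widetilde f$ is defined on $\cS(M)$, and (i) and (ii) hold.

For (iii), order the heights of the ends of $g_\infty$ so that its diagram in $P$ has no self-crossing. Up to a root of unity, multiplication by an entry of $\hG(g_\infty)$ adds $N$ parallel, equally stated arcs in $P$. Each passes the cut once and crosses over the $k$ strands of $s$.

By (\ref{eqn:R}), one such arc acts on $V^{\otimes k}$ through an entry of a triangular matrix. The diagonal entries are $A^{\pm H}$. The non-zero off-diagonal entry is a multiple of $E$ or $F$ times a power of $A^{H}$. Its $N$-th power vanishes, since $E^{N}=F^{N}=0$ on $V^{\otimes k}$. The diagonal entries act trivially in weight zero, and for them the cut contributes $\tau^{N}$ and $\tau^{-N}$. After fixing the sign convention at the cut, (\ref{eqn:slide}) gives (iii).
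\end{proof}

For central $z,z'\in\cS_m$, write $z\equiv z'$ if $\widetilde f(zs)=\widetilde f(z's)$ for all $s\in\cS_m$. This is congruence modulo an ideal of the center.

\begin{lemma}
\label{lemma:cong}
For one of the two choices of $\tau$, and for every $f$,
\[ \nu_i\equiv\varepsilon(\nu_i),\qquad \widehat d_i\equiv\varepsilon(\widehat d_i),\qquad B_iC_j\equiv0\qquad(1\leq i,j\leq m). \]
\end{lemma}
\begin{proof}
The first congruence follows from (\ref{eqn:rel}) and Lemma \ref{lemma:extend}(ii). A knot $\overline\gamma$ stacked over $s$ lies in a ball of $S^{3}$ which misses every closure of $s$ in $P$. So we also have $T_N(\overline\gamma)\equiv t(\overline\gamma,\emptyset)$. The proof of Lemma \ref{lemma:thread} shows that $T_N(\overline\gamma)$ acts on $W$ by the same scalar. By (\ref{eqn:hG}),
\begin{equation}
\label{eqn:tr}
\trace\hG(\gamma)\equiv\varepsilon\bigl(\trace\hG(\gamma)\bigr)\qquad\text{for every arc }\gamma.
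\end{equation}

The matrix $\varepsilon(\hG(g_\infty))$ is diagonal, for reasons of weight. Call its entries $\varepsilon_{\pm}$. Take $f=\Phi_K$ for the moment, which attains the value $1$ by Lemma \ref{lemma:onto}. Applying (\ref{eqn:tr}) to $g_\infty$ and $g_\infty g_\infty$ gives
\[ \kappa_{+}^{k}+\kappa_{-}^{k}=\varepsilon_{+}^{k}+\varepsilon_{-}^{k}\qquad(k=1,2). \]
Since $\tL$ is a domain of characteristic zero, $\{\kappa_+,\kappa_-\}=\{\varepsilon_+,\varepsilon_-\}$. This holds for both choices of $\tau$, and they give different values of $\kappa_{+}$. We choose $\tau$ so that $\kappa_{\pm}=\varepsilon_{\pm}$.

Moreover $\kappa_{+}+\kappa_{-}=\pm t(\overline{g_\infty},\emptyset)$ is a root of unity times $y_1^{N}+y_1^{-N}$. As $\kappa_\pm$ are monomials, $\kappa_{+}-\kappa_{-}$ is a root of unity times $y_1^{N}-y_1^{-N}$. In particular it is a unit.

Now let $f$ be arbitrary. For an arc $\gamma$ put $X_{\pm}=\hG(\gamma)_{\pm\pm}-\varepsilon(\hG(\gamma)_{\pm\pm})$. Apply (\ref{eqn:tr}) to $\gamma$ and $g_\infty\gamma$, and use Lemma \ref{lemma:extend}(iii). We get
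\[ X_{+}+X_{-}\equiv0,\qquad\kappa_{+}X_{+}+\kappa_{-}X_{-}\equiv0. \]
Hence $X_{\pm}\equiv0$ for every $\gamma$. This includes the second congruence. Finally,
\[ B_iC_j=\hG(g_ig_j)_{++}-\hG(g_i)_{++}\hG(g_j)_{++}\equiv\varepsilon(B_iC_j)=0.\qedhere \]
\end{proof}

Traces do not distinguish a diagonal representation from a triangular one. This is why Lemma \ref{lemma:cong} controls only the products $B_iC_j$. We close the gap by observing that the weights of $\End(U_1)$ are smaller than $2N$ in absolute value.

\begin{theorem}
\label{theorem:key}
For every link $K$ and every $N\geq2$, the map
\[ \Phi_K\colon\cA_N(K)[\delta^{-1}]\rightarrow\Lambda[\delta^{-1}] \]
is an isomorphism.
\end{theorem}
\begin{proof}
It is surjective by Lemma \ref{lemma:onto}. Injectivity may be checked after the free extension to $\tL$. Let $f$ be the identity map of $\cA_N(K)\otimes\tL$. Let $I_0\subset\cS_m$ be the ideal generated by the central elements $\nu_i-\varepsilon(\nu_i)$, $\widehat d_i-\varepsilon(\widehat d_i)$ and $B_iC_j$. Put
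\[ Q=\cS_m/(I_0+J_{+}+J_{-})=\bigoplus_w Q_w, \]
graded by weight. By Lemmas \ref{lemma:extend} and \ref{lemma:cong}, $\widetilde f$ is defined on $Q$.

The center of $\cS_m$ acts on $Q$. Let $\mathfrak b$ and $\mathfrak c$ be the linear spans of the $B_i$ and of the $C_i$, so that $\mathfrak{bc}\,Q=0$. Lemma \ref{lemma:matrix} gives
\begin{equation}
\label{eqn:Q}
Q/(\mathfrak bQ+\mathfrak cQ)\cong\End(U_1).
\end{equation}
All weights on the right have absolute value at most $2N-2$. Hence, for $k\geq1$,
\[ Q_{-2Nk}=\mathfrak b\,Q_{-2N(k+1)}+\mathfrak c\,Q_{-2N(k-1)}. \]
Multiplying by $\mathfrak b^{k}$ kills the second summand. Therefore
\[ \mathfrak b\,Q_{-2N}=\mathfrak b^{2}Q_{-4N}=\cdots=\mathfrak b^{m}Q_{-2Nm}. \]
A product of weight $-2Nm$ in Lemma \ref{lemma:span} contains a factor $c_i^{N}$. Thus $Q_{-2Nm}\subset\mathfrak cQ$, and so $\mathfrak b\,Q_{-2N}=0$. In the same way $\mathfrak c\,Q_{2N}=0$. By (\ref{eqn:Q}), the map $Q_0\to\End(U_1)$ is injective.

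Let $x$ lie in the kernel of $\Phi_K$, and represent it by a combination $s$ of links in the slab. Then $s$ has weight zero, and $\pi\rho(s)\iota=0$ by (\ref{eqn:pi}). So $s=0$ in $Q$, and $x=\widetilde f(s)=0$.
\end{proof}

\section{Order formula of the colored Alexander invariant}
\label{sec:formula}

We return to the ring $\Lambda$. For a knot we write $y=y_1$.

\begin{theorem}
\label{theorem:main}
Let $N\geq2$.
\begin{enumerate}
\item[(i)] For every knot $K$, the submodule $\Lambda\,\Omega_K$ is free of rank one, and
\[ \cA_N(K)=\Lambda\,\Omega_K\oplus\Tors. \]
Each element of $\Tors$ is killed by a power of $y^{2N}-1$. Modulo $\Tors$, the skein $\Omega_K$ is independent of the unknotting circles, and
\begin{equation}
\label{eqn:main}
\emptyset=\Phi^{N}_{K}\cdot\Omega_K.
\end{equation}
Consequently
\[ \cM_N(K)\cong\Lambda/(\Phi^{N}_{K}). \]
\item[(ii)] For every link $K$,
\[ \cM_N(K)[\delta^{-1}]=\bigl(\cA_N(K)/\Lambda\,\emptyset\bigr)[\delta^{-1}]\cong\Lambda[\delta^{-1}]/(\Phi^{N}_{K}). \]
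\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{theorem:key}, each element of the kernel of $\Phi_K\colon\cA_N(K)\to\Lambda$ is killed by a power of $\delta$. Since $\Lambda$ is a domain, this kernel contains $\Tors$, and hence equals it. Now (ii) follows from Theorem \ref{theorem:key} and $\Phi_K(\emptyset)=\Phi^N_K$.

For a knot, Lemma \ref{lemma:onto}(i) shows that $1\mapsto\Omega_K$ is a section of $\Phi_K$ over $\Lambda$ itself, for any choice of circles. All the assertions in (i) follow.
\end{proof}

In particular, the sum of traces in \cite{ito} computes, from any closed braid presentation of $K$, the coefficient of the empty link in (\ref{eqn:main}). Specialization gives a meaning to the zeros of the invariant.

\begin{corollary}
Let $\Lambda[\delta^{-1}]\to\mathbb F$ be a homomorphism to a field. The $\mathbb F$-valued invariants of framed links in $M$ that satisfy the Kauffman relations and (\ref{eqn:rel}) form a one-dimensional space. They vanish on the empty link if and only if $\Phi^{N}_{K}$ maps to zero in $\mathbb F$.
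\end{corollary}
\begin{proof}
This space is $\Hom_\Lambda(\cA_N(K),\mathbb F)$. Apply Theorem \ref{theorem:key}.
\end{proof}

Kashaev's invariant $\langle K\rangle_N$ is the value of $\Phi^N_K$ at $\lambda=N-1$ \cite{mumu}, that is, at $y=-1$. Here $\delta$ vanishes, but Theorem \ref{theorem:main}(i) still applies.

\begin{corollary}
\label{cor:kashaev}
For every knot $K$,
\[ \cM_N(K)/(y+1)\cM_N(K)\cong\Z[A,1/N]\big/\bigl(\langle K\rangle_N\bigr). \]
This group is finite exactly when $\langle K\rangle_N\neq0$. Its order is then the part prime to $N$ of the absolute norm of $\langle K\rangle_N$ from $\mathbb Q(A)$ to $\mathbb Q$.
\end{corollary}

\begin{example}
Let $N=2$. Then $T_2(z)=z^{2}-2$. Suppose that $\gamma$ is zero-framed and null-homologous in $M$, and has even linking number with $L$. Relation (\ref{eqn:rel}) says that $L$ together with two parallel copies of $\gamma$ is zero.

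Since $\Phi^{2}_{K}=\Delta_K(x)$ with $x=-y^{-2}$, Theorem \ref{theorem:main} gives
\[ \cM_2(K)\cong\Lambda/\bigl(\Delta_K(-y^{2})\bigr). \]
The group in Corollary \ref{cor:kashaev} is $\Z[A,1/2]/(\det K)$. Thus the corollary is an analogue, for all $N$, of the fact that the determinant is the order of the first homology of the double branched cover.
\end{example}

The module $\cM_N(K)$ of a knot is always cyclic, so it has no counterpart of the higher Alexander ideals. We have not determined $\Tors$, which is the part of $\cA_N(K)$ where such information could lie. Nor does the order in Corollary \ref{cor:kashaev} isolate the complex embedding that occurs in the volume conjecture, since it is a product over all Galois conjugates. For that conjecture one would need to estimate the coefficient in (\ref{eqn:main}) itself, using the geometry of $M$.

\end{document}
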